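\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mainth}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\maxid}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Mgp}{\mathbf{M}^{\mathrm{gp}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
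\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}

\title[The local Albanese property in mixed characteristic]
{The local class field theory of Serre and Hazewinkel and the Albanese property in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the local class field theory of Serre and Hazewinkel is given by pullback along an Abel-Jacobi point, in mixed as well as in equal characteristic. This point has the Albanese property for every smooth commutative group scheme and in every cohomological degree. The residue field may be replaced by an arbitrary perfect ring.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to remove the equal characteristic hypothesis from Suzuki's geometric description \cite[Theorem 1]{Suz13} of the local class field theory of Serre and Hazewinkel (\cite{Ser61}, \cite[Appendice]{DG70}). The second is to show that this description is a special case of an Albanese property, valid for all smooth commutative group schemes, in all degrees and over all perfect rings. The results are Theorems \ref{Thm:Main} and \ref{Thm:Family}.

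We begin with the setting of Theorem \ref{Thm:Main}; details are in Section \ref{Sect:Prelim}. Let $K$ be a complete discrete valuation field, of any characteristic, with prime element $\pi$ and perfect residue field $k$ of characteristic $p>0$. For a perfect $k$-algebra $B$, put $\alg{O}_K(B)=W(B)\mathbin{\hat\otimes}_{W(k)}\Order_K$ and $\bpi=1\otimes\pi$. We have perfect group schemes $\alg{U}_K=\alg{O}_K^\times$ and $\alg{K}^\times=\alg{U}_K\times\bpi^{\Z}$ over $k$. The fundamental group $\pi_1^k$ of either one classifies the isogenies onto it with finite constant kernel.

For $K=k((T))$, Suzuki pulls back isogenies along the point $1-T\alg{T}^{-1}$ of $\alg{K}^\times$, which is rational over the perfect closure of $K$. In mixed characteristic $K$ is not a $k$-algebra, so there is no such point. Let $C$ be the completion of an algebraic closure of $K$, let $C^\flat$ be its tilt, and let $\maxid^\flat\subset\Order_C^\flat$ be the maximal ideal. For a commutative group scheme $A$ over $k$, put $A(\maxid^\flat)=\Ker(A(\Order_C^\flat)\to A(\overline{k}))$. Choose $\pi^\flat=(\pi,\pi^{1/p},\dots)\in\Order_C^\flat$ and set
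\[
 \varphi=1-[\pi^\flat]\bpi^{-1}\in\alg{K}^\times(C^\flat)/\alg{K}^\times(\maxid^\flat).
\]
This class is independent of all choices and is fixed by the absolute Galois group $G_K$. An isogeny $E\to\alg{K}^\times$ with finite constant kernel $N$ gives an exact sequence
\begin{equation}\label{Eq:Isog}
 0\to N\to E(C^\flat)/E(\maxid^\flat)\to\alg{K}^\times(C^\flat)/\alg{K}^\times(\maxid^\flat)\to0,
\end{equation}
and hence a character $\sigma\mapsto\sigma\tilde\varphi-\tilde\varphi$ of $G_K$, where $\tilde\varphi$ lifts $\varphi$. Dually we get a homomorphism
\[
 \eta\colon\Gal(K^\ab/K)\to\pi_1^k(\alg{K}^\times).
\]
In equal characteristic we have $C^\flat=C$, and $\eta$ is the map of \cite{Suz13}.

\begin{mainth}\label{Thm:Main}\mbox{}
\begin{enumerate}
\item\label{Ass:Isom} The homomorphism $\eta$ is an isomorphism.
\item\label{Ass:Inverse} It maps the inertia group $I(K^\ab/K)$ onto $\pi_1^k(\alg{U}_K)$, and on this group it is inverse to the reciprocity map $\theta$ of Serre and Hazewinkel.
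\item\label{Ass:Alb} For every smooth commutative group scheme $A$ over $k$, the $G_K$-module $A(C^\flat)/A(\maxid^\flat)$ is discrete, and pullback along $\varphi$ is an isomorphism
\[
 \Ext_k^n(\alg{K}^\times,A)\isomto H^n\bigl(K,A(C^\flat)/A(\maxid^\flat)\bigr)\qquad\text{for all }n\ge0.
\]
\end{enumerate}
\end{mainth}

Ext groups are taken in sheaves on perfect schemes for the arc topology. For $n=0$ they consist of homomorphisms of perfect group schemes, and for finite constant $A$ they agree with the fpqc Ext groups of \cite{Suz13}. Thus the case $n=0$ of Assertion \ref{Ass:Alb} says that every Galois invariant element of $A(C^\flat)/A(\maxid^\flat)$ is $h(\varphi)$ for a unique homomorphism $h\colon\alg{K}^\times\to A$. This is a mixed characteristic counterpart of the Albanese property of Contou-Carr\`ere \cite{CC81}.

We prove the theorem in families. Let $\Order_K$ now be any ring with a nonzerodivisor $\pi$ such that $\Order_K$ is $\pi$-adically complete and $R=\Order_K/\pi$ is a perfect $\F_p$-algebra. Put $K=\Order_K[1/\pi]$. Examples are $W(R)$, $R[[\pi]]$ and $W(R)[[\pi]]/(p-[c]\pi)$ for $c\in R$; the last can have fibers of both characteristics. The group $\alg{K}^\times$ over $R$ is defined as before. Galois modules are replaced by sheaves on the $\pi$-adic arc site $D_K$ of $\Order_K$. This site has a basis consisting of the products $T$ of rings of integers of complete algebraically closed fields over $K$. For a commutative group scheme $A$ over $R$, let $Q_A$ be the sheaf associated with
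\[
 T\mapsto A(T^\flat[1/\pi^\flat])\big/\Ker\bigl(A(T^\flat)\to A((T/\pi)_{\mathrm{red}})\bigr).
\]
Then $\varphi$ is a global section of $Q_{\alg{K}^\times}$.

\begin{mainth}\label{Thm:Family}\mbox{}
\begin{enumerate}
\item\label{Ass:FamAlb} For every smooth commutative group scheme $A$ over $R$ and every $n\ge0$, pullback along $\varphi$ is an isomorphism
\[
 \varphi^*\colon\Ext_R^n(\alg{K}^\times,A)\isomto H^n(D_K,Q_A).
\]
\item\label{Ass:FamEt} For a finite abelian group $N$, it gives $\Ext_R^n(\alg{K}^\times,N)\isomto H_\et^n(\Spec K,N)$.
\end{enumerate}
\end{mainth}

The paper is organized as follows. In Section \ref{Sect:Prelim} we describe $D_K$ in terms of perfect schemes and define $\varphi^*$. In Section \ref{Sect:Div} we consider the multiplicative monoid $\alg{M}=\alg{O}_K\setminus\{0\}$ and its group completion $\Mgp$, and identify $\Mgp/\alg{K}^\times$ with a sheaf of divisors. In Section \ref{Sect:Van} we prove that $R\Hom(\Mgp,A)=0$. The reason is that $\alg{M}$ differs from $\alg{O}_K$ only in infinite codimension, while a monoid with a zero has trivial group completion. The theorems follow in Section \ref{Sect:Proof}. Class field theory enters only through the definition of $\theta$. Section \ref{Sect:Ex} makes the case $A=\Ga$, $n=0$ explicit and shows that perfectness cannot be dropped.

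Some words on earlier work are in order. In equal characteristic, the Abel-Jacobi point goes back to Grothendieck and Deligne (see the introduction of \cite{Suz13}) and to Contou-Carr\`ere. Guignard \cite{Gui19} compares the various forms of that theory. Campbell and Hayash \cite{CH} prove the Albanese property of Laurent series for reflexive group stacks, in families whose base need not be perfect. For fields of mixed characteristic and finite coefficients, the groups on the two sides are known to be isomorphic by Galois cohomological methods (\cite{Ser61}, \cite{DG70}, \cite{SY12}, \cite{Suz22}), which involve no Abel-Jacobi point. To our knowledge, neither the Albanese property nor the theory over a general perfect ring has been obtained in mixed characteristic.

Our method owes most to Fargues \cite{Far20}. For finite $k$ he derives local class field theory from the factorization of primitive elements \cite{FF18}, from symmetric powers and from a purity theorem. Section \ref{Sect:Div} adapts the first two of these steps. The vanishing theorem is a local analog of the contractibility of spaces of rational maps (Beilinson-Drinfeld, Gaitsgory \cite{Gai13}); a global statement of this kind is used in \cite{CH}. The sheaf $\alg{X}$ below is a relative of the stack of primitive Witt vectors of Drinfeld and Bhatt-Lurie, and quotients such as $Q_{\Gm}$ occur in the work of Heuer \cite{Heu22}. The set $\Xi$ of Section \ref{Sect:AJ} and the computation in Section \ref{Sect:Inverse} are modeled on \cite{Suz13}.

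\section{Preliminaries}\label{Sect:Prelim}

Until Section \ref{Sect:Field}, the data $\Order_K$, $\pi$ and $R$ are as in Theorem \ref{Thm:Family}. Complete rings are separated. All sites are cut off at a large strong limit cardinal.

\subsection{Definitions and notation}

\begin{lemm}\label{Lem:Reg}
Let $S$ be a $u$-adically complete ring without $u$-torsion, and let $f\in S$ be a nonzerodivisor modulo $u$. Then $S/fS$ is $u$-adically complete and has no $u$-torsion.
\end{lemm}

\begin{proof}
If $ux=fy$, then $y\in uS$, so $x\in fS$. For completeness, take the limit of the exact sequences $0\to S/u^n\overset{f}{\to}S/u^n\to S/(f,u^n)\to0$.
\end{proof}

The ring $\Order_K$ is canonically a $W(R)$-algebra, and we can write $p=\sum_{i\ge1}[c_i]\pi^i$ with $c_i\in R$. For a perfect $R$-algebra $B$, put
\[
 \alg{O}_K(B)=W(B)[[\bpi]]\big/\bigl(p-\textstyle\sum_{i\ge1}[c_i]\bpi^i\bigr).
\]
By the lemma this ring is $\bpi$-adically complete and $\bpi$-torsion-free, with $\alg{O}_K(B)/\bpi=B$. It follows that $\alg{O}_K(R)=\Order_K$ and $\alg{O}_K(B)=W(B)\mathbin{\hat\otimes}_{W(R)}\Order_K$. Each element has a unique expansion $\sum_{i\ge0}[a_i]\bpi^i$. The coordinates $a_i$ identify $\alg{O}_K$ with the perfection of an infinite dimensional affine space over $R$. If $B$ is a field, then $\alg{O}_K(B)$ is a discrete valuation ring. We put $\alg{U}_K=\alg{O}_K^\times$ and $\alg{K}^\times=\alg{U}_K\times\bpi^{\Z}$. Base change from $R$ to $B$ amounts to replacing $\Order_K$ by $\alg{O}_K(B)$.

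For a $\pi$-adically complete $\Order_K$-algebra $T$, let $T^\flat$ be the limit of $T/\pi$ along Frobenius. It is a perfect $R$-algebra. The universal property of Witt vectors gives
\begin{equation}\label{Eq:Adj}
 \Hom_{\Order_K}(\alg{O}_K(B),T)=\Hom_R(B,T/\pi)=\Hom_R(B,T^\flat).
\end{equation}
The identity of $T^\flat$ corresponds to Fontaine's map, which we denote by $\ev\colon\alg{O}_K(T^\flat)\to T$.

\subsection{The arc topology}\label{Sect:Arc}

A \emph{test ring} is a complete valuation ring of rank at most one with algebraically closed fraction field. A morphism of quasi-compact quasi-separated (qcqs) schemes is an arc cover if every point of the target with values in a test ring lifts after a faithfully flat extension of test rings \cite{BM21}. Unless stated otherwise, sheaves, cohomology and Ext groups refer to the arc topology on perfect qcqs $R$-schemes, and a scheme stands for its perfection.

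We use the following facts. Schemes define sheaves, the cohomology of $\Ga$ is Zariski cohomology, and the cohomology of a finite constant group is \'etale cohomology (\cite[\S4]{BS17}, \cite[\S5]{BM21}). Every abelian sheaf $G$ has a functorial resolution whose terms are finite direct sums of sheaves $\Z[G^r]$ (Breen-Deligne; see \cite[Lecture IV]{Sch19}). In particular, $\Ext^n_R(\alg{K}^\times,N)$ for $N$ finite constant is the same in all topologies between the \'etale and the arc topology.

Call a ring \emph{split} if each connected component of its spectrum is the spectrum of a valuation ring with algebraically closed fraction field. A product of test rings is split, its components being ultraproducts. Every affine scheme is covered by such a product. If $B$ is split and $t\in B$, then $B[1/t]$ and $B/\sqrt{tB}$ are split. A functor on rings is \emph{finitary} if it commutes with filtered colimits.

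\begin{lemm}\label{Lem:Smooth}
Let $A$ be a smooth commutative group scheme over $R$. Then $H^n(B,A)$ agrees with $v$-cohomology, is finitary in $B$, and vanishes if $n>0$ and $B$ is split.
\end{lemm}

\begin{proof}
Every $v$-cover is a limit of finitely presented ones \cite[\S2]{BS17}, and $A$ is finitary. So the $v$-cohomology of $A$ is computed with finitely presented covers and is finitary. A finitely presented $v$-cover of a valuation ring $V$ with algebraically closed fraction field has a section. Hence the higher $v$-cohomology vanishes on such $V$. It then vanishes on split rings, since a component is the limit of its open and closed neighborhoods.

By \cite[Theorem 4.1]{BM21}, a finitary $v$-sheaf with values in $D^{\ge0}(\Z)$ is an arc sheaf if it sends the square formed by $V$, $V/\fq$, $V_\fq$ and $\kappa(\fq)$ to a cartesian square, for all such $V$ and all primes $\fq$. So we need the exactness of
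\[
 0\to A(V)\to A(V/\fq)\oplus A(V_\fq)\to A(\kappa(\fq))\to0.
\]
Left exactness holds because the square gives a pushout of schemes. The last map is onto because $V_\fq$ is henselian and $A$ is smooth.
\end{proof}

The next argument is taken from \cite[\S4]{BM21}.

\begin{lemm}\label{Lem:Detect}
A finitary abelian sheaf $\mathcal{F}$ that vanishes on all test rings is zero.
\end{lemm}

\begin{proof}
It suffices to treat split rings, hence a valuation ring $V$ of arbitrary rank with algebraically closed fraction field. Let $s\in\mathcal{F}(V)$. Call an interval $[\fq,\fq']$ of primes null if $s$ vanishes on $(V/\fq)_{\fq'}$. Intervals with at most two elements are null, since their rings are covered by test rings. Subintervals of null intervals are null. If $[\fq,\fq']$ and $[\fq',\fq'']$ are null, so is $[\fq,\fq'']$, since the first two rings cover the third.

Every nonmaximal $\fq$ is the lower end of a null interval with more than one element. Indeed, either $\fq$ has an immediate successor, or $\kappa(\fq)$ is the colimit of the $(V/\fq)_{\fq'}$ for $\fq'\supsetneq\fq$. In the same way every nonzero $\fq$ is the upper end of such an interval. Let $\fq_0$ be the union of the $\fq$ for which $[0,\fq]$ is null. By the second property $[0,\fq_0]$ is null, and by the first $\fq_0$ is maximal. So $s=0$.
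\end{proof}

\subsection{Cohomology relative to a boundary}\label{Sect:Rel}

The following construction will be used twice. Let $S$ be a sheaf of sets with two disjoint subsheaves $S'$, $S''$, and put $\partial S=S'\sqcup S''$. A \emph{chart} is a morphism $\Spec B\to S$ under which $S'$ and $S''$ pull back to $\Spec B[1/t]$ and $\Spec\overline{B}$ for some $t\in B$, where $\overline{B}=B/\sqrt{tB}$. We assume that the charts cover $S$.

Let $\iota\colon S^\circ\to S$ be the closed subtopos complementary to $j\colon\partial S\to S$ \cite[IV, \S9]{SGA4}. It is the topos of sheaves on charts for the topology in which a family covers $\Spec B$ if it becomes an arc cover when $\Spec B[1/t]$ and $\Spec\overline{B}$ are added. A chart is \emph{basic} if $B$ is a product of test rings in each of which $t$ is a nonzero nonunit. Basic charts generate $S^\circ$.

The exact functor $\iota_*$ identifies abelian sheaves on $S^\circ$ with those on $S$ that vanish over $\partial S$. Its right adjoint $\iota^!$ fits in a triangle $\iota_*R\iota^!A\to A\to Rj_*j^*A$. Thus
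\begin{equation}\label{Eq:Rel}
 H^n(S^\circ,R\iota^!A)=\Ext_R^n(\Z[S]/\Z[\partial S],A),
\end{equation}
and for each chart there is a triangle
\begin{equation}\label{Eq:Tri}
 R\Gamma(B,R\iota^!A)\to R\Gamma(B,A)\to R\Gamma(B[1/t],A)\oplus R\Gamma(\overline{B},A).
\end{equation}
Put $\widehat{A}(B)=\Ker(A(B)\to A(\overline{B}))$. Let $Q_A$ be the sheaf on $S^\circ$ associated with the cokernel of $\widehat{A}(B)\to A(B[1/t])$. The connecting map of \eqref{Eq:Tri}, applied to pairs $(x,0)$, defines $\delta\colon Q_A\to R^1\iota^!A$.

\begin{lemm}\label{Lem:Q}
If $A$ is a commutative group scheme, then $\iota^!A=0$. If $A$ is moreover smooth, then $\delta$ gives $R\iota^!A\cong Q_A[-1]$, and
\[
 R\Gamma(B,Q_A)=A(B[1/t])/\widehat{A}(B)
\]
for every chart such that $B$ is split and $t$ lies in its Jacobson radical. For $N$ finite constant, $Q_N=N$.
\end{lemm}

\begin{proof}
The map $A(B)\to A(B[1/t])\oplus A(\overline{B})$ is injective because $B$ is reduced. This gives $\iota^!A=0$. Let $A$ be smooth and let the chart be as stated; this includes the basic charts. The second and third terms of \eqref{Eq:Tri} are in degree zero by Lemma \ref{Lem:Smooth}. The map $A(B)\to A(\overline{B})$ is surjective on each component by Hensel's lemma, hence surjective since $A$ is finitary. So the first term is $A(B[1/t])/\widehat{A}(B)$, placed in degree one. Finally, on a basic chart $\widehat{N}(B)=0$ and $N(B[1/t])=N(B)$.
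\end{proof}

\subsection{The punctured disc}

A \emph{point} of an $\Order_K$-algebra is a homomorphism to a test ring in which $\pi$ is a nonzero nonunit. Let $D_K$ be the site of $\Order_K$-algebras in which a finite family is a cover if every point lifts to a member of the family after an extension. This is the $\mathrm{arc}_\pi$-topology of \cite[\S6]{BM21}.

Let $\alg{M}_d\subset\alg{O}_K$ be the quasi-compact open subscheme where $a_0,\dots,a_d$ do not all vanish, and put $\alg{M}=\bigcup_d\alg{M}_d$. We have $\alg{M}_0=\alg{U}_K$. The ring $\alg{O}_K(B)$ embeds in the product of the discrete valuation rings $\alg{O}_K(\kappa(x))$ for $x\in\Spec B$, and $\alg{M}_d(B)$ consists of the elements of valuation at most $d$ in every factor. So $\alg{M}$ is a sheaf of cancellative monoids under multiplication. Put
\[
 \alg{X}=\alg{M}_1/\alg{U}_K,\qquad\partial\alg{X}=\{1\}\sqcup\{\bpi\}.
\]
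Each $\xi\in\alg{M}_1(B)$ defines a chart $(B,\xi)$ with $t=a_0(\xi)$. These charts generate, and they are the only charts of $\alg{X}$ that we use.

\begin{lemm}\label{Lem:Tilt}\mbox{}
\begin{enumerate}
\item\label{Ass:Untilt} Let $V$ be a test ring over $R$, and let $\xi\in\alg{M}_1(V)$ be such that $t=a_0(\xi)$ is a nonzero nonunit. Then $T=\alg{O}_K(V)/\xi$ is a test ring, $\pi$ is a nonzero nonunit of $T$, and $V\isomto T^\flat$.
\item\label{Ass:Tilt} Let $T$ be a test ring over $\Order_K$ in which $\pi$ is a nonzero nonunit. Then $T^\flat$ is a test ring, and $\ev$ induces $\alg{O}_K(T^\flat)/(\bpi-[\pi^\flat])\isomto T$.
\end{enumerate}
\end{lemm}

\begin{proof}
\ref{Ass:Untilt}. By Lemma \ref{Lem:Reg}, $T$ is $\pi$-adically complete and $\pi$-torsion-free, with $T/\pi=V/t$. Hence $T^\flat=V$. Since $\xi-[t]$ is $\bpi$ times a unit, $\pi T=[t]T$. An element outside $\pi T$ has the form $[a]+[t]y=[a](1+[t/a]y)$ with $|a|>|t|$, and the second factor is a unit. So every nonzero element is a unit times some $[a]$ with $a\ne0$. Such an $[a]$ divides a power of $\pi$ and so is a nonzerodivisor. It follows that $T$ is a complete valuation ring with the value group of $V$. Every element is a convergent sum of elements $[a]$, so Frobenius is surjective on $T/p$. The fraction field is therefore perfectoid with algebraically closed tilt, and hence algebraically closed \cite[\S3]{Sch12}.

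\ref{Ass:Tilt}. By \cite[\S3]{Sch12}, $T^\flat$ is a test ring and $T^\flat/\pi^\flat=T/\pi$. So the map is an isomorphism modulo $\pi$, and both sides are $\pi$-adically complete and $\pi$-torsion-free.
\end{proof}

\begin{prop}\label{Prop:Disc}
The topos of $D_K$ is equivalent to $\alg{X}^\circ$. A chart $(B,\xi)$ corresponds to the $\Order_K$-algebra $\alg{O}_K(B)/\xi$.
\end{prop}

\begin{proof}
The constructions of Lemma \ref{Lem:Tilt} are functorial and commute with products. They give an equivalence between basic charts of $\alg{X}$ and products of rings $T$ as in the lemma. This equivalence preserves points, and hence covers. Both categories generate their topoi, so the comparison lemma \cite[III, 4.1]{SGA4} applies. Let $(B',\xi')$ be basic. By \eqref{Eq:Adj}, a homomorphism $\alg{O}_K(B)/\xi\to\alg{O}_K(B')/\xi'$ is the same as a homomorphism $B\to B'$ sending $\xi$ to a multiple $w\xi'$. The valuations at the closed points of the factors of $B'$ show that $w$ is a unit. This proves the second statement.
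\end{proof}

We identify the two topoi. The sheaves $Q_A$ are then those of the introduction.

\subsection{The Abel-Jacobi point}\label{Sect:AJ}

For a basic chart $(B,\xi)$, let $\Xi(B)$ be the set of elements of $\xi\bpi^{-1}\alg{U}_K(B)\subset\alg{O}_K(B)[1/\bpi]$ that become $1$ over $\overline{B}$. By Lemma \ref{Lem:Tilt} it contains $1-[\pi^\flat]\bpi^{-1}$. It is a torsor under $\widehat{\alg{U}}_K(B)$, it maps to $\alg{K}^\times(B[1/t])$, and it is functorial in the chart. Hence it defines a section
\[
 \varphi\in\Gamma(D_K,Q_{\alg{K}^\times}),
\]
which depends neither on $\pi^\flat$ nor on the generator $\pi$ of $\pi\Order_K$. Functoriality includes the Galois invariance claimed in the introduction.

As $\iota^!\alg{K}^\times=0$, we may view $\delta(\varphi)$ as an element of $H^1(D_K,R\iota^!\alg{K}^\times)$. Let $A$ be smooth. An element $h\in\Ext_R^n(\alg{K}^\times,A)$ is a morphism $\alg{K}^\times\to A[n]$ in the derived category, and we define
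\[
 \varphi^*h=h_*\delta(\varphi)\in H^{n+1}(D_K,R\iota^!A)=H^n(D_K,Q_A).
\]
For $n=0$ this is $h(\varphi)$. Let $h$ be the class of an isogeny $E\to\alg{K}^\times$ with finite constant kernel $N$. The isogeny is finite \'etale. On a basic chart it is therefore surjective on $B[1/t]$-points and bijective on the kernels of reduction to $\overline{B}$. So $0\to N\to Q_E\to Q_{\alg{K}^\times}\to0$ is exact, already before sheafification; a special case is \eqref{Eq:Isog}. By the naturality of $\delta$, the element $\varphi^*h$ is the class of the fiber of $Q_E$ over $\varphi$, up to a sign that depends only on conventions.

\section{The sheaf of divisors}\label{Sect:Div}

Let $V$ be a test ring over $R$. The \emph{degree} of $f\in\alg{M}(V)$ is the least $i$ such that $a_i(f)$ is a unit. It is the valuation of $f$ at the closed point, so it is additive, and the elements of degree zero are the units. The next lemma is a weak form of the factorization theorem of \cite{FF18}. Allowing an extension of $V$ makes the proof short.

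\begin{lemm}\label{Lem:Factor}
An element of degree one generates a prime ideal of the domain $\alg{O}_K(V)$. An element $f$ of degree $d\ge1$ becomes a product of $d$ elements of degree one after an extension of $V$.
\end{lemm}

\begin{proof}
Let $\xi$ have degree one. If $a_0(\xi)=0$, the quotient by $\xi$ is $V$. Otherwise it is a domain by Lemma \ref{Lem:Tilt}.

For the second statement it suffices, by induction, to find one factor of degree one. Put $t=a_0(f)$. If $t=0$, then $\bpi$ divides $f$. Otherwise $T=\alg{O}_K(V)/f$ has no $\pi$-torsion by Lemma \ref{Lem:Reg}, and $T/\pi=V/t\ne0$. Choose a prime of $T$ containing $\pi$ and a minimal prime inside it. The latter does not contain $\pi$. So there is a valuation ring $V_0$ over $T$ in which $\pi$ is a nonzero nonunit. Localizing $V_0/\bigcap_n\pi^nV_0$ at the radical of $(\pi)$ gives a ring of rank one, and its completed algebraic closure gives a point $T\to T'$.

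By \eqref{Eq:Adj} we obtain $V\to V'=T'^\flat$ with $\ev(f)=0$. The image of $t$ in $V'$ is a nonunit, since it vanishes in $T'/\pi$. It is also nonzero. Otherwise the maximal ideal of $V$ would map to zero, so $f$ would become $\bpi^d$ times a unit, contradicting $\ev(f)=0$. Thus $V'$ is an extension of $V$, and $\bpi-[\pi^\flat]$ divides $f$ in $\alg{O}_K(V')$ by Lemma \ref{Lem:Tilt}.
\end{proof}

Let $\Mgp$ be the sheaf of group completions of $\alg{M}$.

\begin{prop}\label{Prop:Div}
There is an exact sequence
\[
 0\to\alg{K}^\times\to\Mgp\to\Z[\alg{X}]/\Z[\partial\alg{X}]\to0,
\]
in which a section of $\alg{M}_1$ maps to the generator given by its class in $\alg{X}$.
\end{prop}

\begin{proof}
By Lemma \ref{Lem:Factor}, the multiplication $m\colon\alg{M}_1^d\to\alg{M}_d$ is an arc cover for $d\ge1$. As $\alg{U}_K$ acts freely, the fiber product of $\alg{M}_1^d$ with itself over $\alg{M}_d/\alg{U}_K$ is the qcqs scheme
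\[
 Z=\{(x,y,u)\in\alg{M}_1^d\times\alg{M}_1^d\times\alg{U}_K\mid m(x)=u\,m(y)\}.
\]
For a permutation $\tau$, consider the morphism $\alg{M}_1^d\times\alg{U}_K^d\to Z$ sending $(y,(u_i))$ to $((u_iy_{\tau(i)})_i,y,\prod u_i)$. Factorizations into prime elements in a domain are unique up to order and units. So these morphisms are jointly surjective on points with values in test rings, and they form an arc cover of $Z$. Therefore
\[
 \alg{M}_d/\alg{U}_K=\alg{X}^d/\mathfrak{S}_d
\]
as sheaves. The transition from $d$ to $d+1$ adds the point $1$. Taking the colimit, we see that $\alg{M}/\alg{U}_K$ is the free commutative monoid on the pointed sheaf $(\alg{X},1)$. Hence $\Mgp/\alg{U}_K=\Z[\alg{X}]/\Z[\{1\}]$. The map $\alg{U}_K\to\Mgp$ is injective because $\alg{M}$ is cancellative. Dividing further by $\bpi^{\Z}$ gives the result.
\end{proof}

\section{A vanishing theorem}\label{Sect:Van}

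Call a sheaf or a complex $A$ \emph{negligible} if $R\Hom_R(\Mgp,A)=0$.

\begin{theo}\label{Thm:Van}
Every smooth commutative group scheme over $R$ is negligible.
\end{theo}

\subsection{A criterion}

Negligible objects are clearly stable under shifts, cones and derived limits.

\begin{lemm}\label{Lem:Colim}
A filtered colimit of negligible sheaves is negligible. If $A$ is a smooth commutative group scheme, then $B\mapsto\Ext_B^n(\Mgp,A)$ is finitary.
\end{lemm}

\begin{proof}
The sheaf $\Mgp$ is an extension of $\Z[\alg{X}]/\Z$ by $\alg{U}_K$. Each of $\Z$, $\Z[\alg{X}]$ and $\alg{U}_K$ has a resolution by finite sums of sheaves $\Z[Y]$ with $Y$ a qcqs scheme. For $\Z[\alg{X}]$ take the \v{C}ech nerve $\alg{M}_1\times\alg{U}_K^\bullet$, and for $\alg{U}_K$ the Breen-Deligne resolution. Cohomology of $Y$ commutes with filtered colimits of sheaves, which gives the first claim. The second follows from Lemma \ref{Lem:Smooth}.
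\end{proof}

\begin{lemm}\label{Lem:Crit}
Let $A$ be an abelian sheaf. Suppose that
\begin{equation}\label{Eq:Pure}
 R\Gamma(\alg{O}_K\times S,A)\to R\Gamma(\alg{M}\times S,A)=R\varprojlim_dR\Gamma(\alg{M}_d\times S,A)
\end{equation}
is an isomorphism for all affine $S$. Then $A$ is negligible.
\end{lemm}

\begin{proof}
For a commutative monoid $P$, consider the category whose objects are the pairs $(a,b)\in P^2$, with an arrow $m\colon(a,b)\to(ma,mb)$ for each $m\in P$. Its nerve has terms $P^{n+2}$, and it maps to the set $P^{\mathrm{gp}}$ by $(a,b)\mapsto a/b$. The fibers are filtered categories. Indeed, if $cab'=ca'b$, then the arrows $cb'$ and $cb$ take $(a,b)$ and $(a',b')$ to the same object. Two parallel arrows out of $(a,b)$ are coequalized by the arrow $a$. Hence $\Z[P^{\bullet+2}]$ is a functorial resolution of $\Z[P^{\mathrm{gp}}]$. By sheafification, the same holds for sheaves of monoids.

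By Zariski descent, \eqref{Eq:Pure} is an isomorphism for every perfect scheme $S$. Changing one factor at a time gives $R\Gamma(\alg{O}_K^r,A)\isomto R\Gamma(\alg{M}^r,A)$ for all $r$. Apply the above resolution to the morphism of multiplicative monoids $\alg{M}^r\to\alg{O}_K^r$. The target contains $0$, so its group completion is trivial. We obtain
\[
 R\Gamma(R,A)\isomto R\Hom_R(\Z[(\Mgp)^r],A)\qquad\text{for all }r\ge0.
\]
The Breen-Deligne resolution now shows that $\Mgp\to0$ induces an isomorphism on $R\Hom_R(\,\cdot\,,A)$.
\end{proof}

\subsection{Groups defined over a field}

\begin{prop}\label{Prop:Const}
Suppose that $R$ is an algebra over an algebraically closed field $k_0$. Then every smooth commutative group scheme over $k_0$ is negligible over $R$.
\end{prop}

\begin{proof}
For $A=\Ga$, the restriction from $\alg{O}_K\times S$ to $\alg{M}_d\times S$ is an isomorphism on cohomology in degrees less than $d$, because $a_0,\dots,a_d$ is a regular sequence. So \eqref{Eq:Pure} is an isomorphism and $\Ga$ is negligible. By the Artin-Schreier sequence, so is $\Z/p\Z$.

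Next let $A$ be a sheaf whose cohomology is finitary and $\Aff^1$-invariant. Then $H^n(\alg{O}_K\times S,A)=H^n(S,A)$. The inclusion $\alg{M}_d\to\alg{M}_{d+1}$ is connected to a constant map by two $\Aff^1$-homotopies: first move the coordinate $a_{d+1}$ linearly to $1$, and then scale all other coordinates to $0$. So the inverse system $H^n(\alg{M}_d\times S,A)$ is the sum of the constant system $H^n(S,A)$ and a system with zero transition maps. Hence \eqref{Eq:Pure} is an isomorphism and $A$ is negligible.

This applies to $\Z/\ell\Z$ for primes $\ell\ne p$. It also applies to $H\otimes\Q$, where $H$ is $\Z$, $\Gm$ or an abelian variety over $k_0$, as we now explain. Let $\mathcal{F}$ be a homotopy invariant Nisnevich sheaf of $\Q$-vector spaces with transfers on smooth $k_0$-schemes. Its Nisnevich cohomology is $\Aff^1$-invariant \cite[Theorem 13.8]{MVW06} and agrees with the $h$-cohomology of the associated $h$-sheaf (\cite{Schb12}; this also follows from \cite[Theorems 14.3.4 and 16.1.4]{CD19} and Voevodsky's cancellation theorem). The sheaf $H\otimes\Q$ is of this kind \cite[\S3]{Org04}. Its sections do not change under perfection, since the Frobenius of $H$ is invertible after tensoring with $\Q$. By de Jong's theorem, every $k_0$-scheme of finite type has an $h$-hypercover by smooth schemes. So the $h$-cohomology of $H\otimes\Q$ is $\Aff^1$-invariant on all schemes of finite type. By Lemma \ref{Lem:Smooth} and its proof, arc cohomology is the finitary extension of this theory. It is therefore finitary and $\Aff^1$-invariant.

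By Lemma \ref{Lem:Colim}, all constant torsion groups are now negligible. Since $\Q$ is negligible, so is $\Z$, and hence so is every constant group. If $H$ is $\Gm$ or an abelian variety, then
\[
 0\to H(k_0)_{\mathrm{tors}}\to H\to H\otimes\Q\to0
\]
is an exact sequence of sheaves on perfect schemes, so $H$ is negligible. By Chevalley's theorem, every smooth commutative group scheme over $k_0$ is an iterated extension of the groups already treated.
\end{proof}

This is enough for Theorem \ref{Thm:Main} and for Assertion \ref{Ass:FamEt} of Theorem \ref{Thm:Family}, granted the first paragraph of the next subsection.

\subsection{Proof of Theorem \ref{Thm:Van}}

If $\Ext_B^m(\Mgp,A)=0$ for all $B$ and all $m<n$, then $B\mapsto\Ext_B^n(\Mgp,A)$ is a sheaf. By Lemmas \ref{Lem:Colim} and \ref{Lem:Detect} and induction on $n$, we may therefore assume that $R=V$ is a test ring. By Proposition \ref{Prop:Const} we may assume that $V$ has rank one. Let $F$ be its fraction field, $\fm$ its maximal ideal, $\kappa$ its residue field, and $t\in\fm$ a nonzero element.

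In this subsection we apply Section \ref{Sect:Rel} to $S=\Spec V$ and $\partial S=\Spec F\sqcup\Spec\kappa$. Call a sheaf on $S^\circ$ negligible if its image under $\iota_*$ is. In the triangle
\[
 \iota_*Q_A[-1]\to A\to Rj_*j^*A,
\]
the last term is negligible, by adjunction and Proposition \ref{Prop:Const} over $F$ and $\kappa$. So $A$ is negligible if and only if $Q_A$ is.

\subsubsection{The formal group}
We show that the sheaf on $S^\circ$ associated with $\widehat{A}$ is negligible. Let $s\in\fm$ be nonzero. The sheaf $\fm\otimes_V\Ga$ is a filtered colimit of copies of $\Ga$, so the cone of multiplication by $s$ on it is negligible. This cone vanishes over $F$, and also over $\kappa$ because $\fm=\fm^2$. It therefore comes from $S^\circ$. A basic chart $B$ is flat over $V$, so the cohomology of the cone on $B$ is $\fm B/s\fm B$ in degree zero. Thus $B\mapsto\fm B/s\fm B$ is a negligible sheaf with no higher cohomology on basic charts.

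For basic $B$, put $A_s(B)=\Ker(A(B)\to A(B/s\fm B))$. By Hensel's lemma, \'etale coordinates along the zero section identify this set with $(s\fm B)^g$, where $g$ is the relative dimension of $A$. So the presheaf $A_s$ is the limit of the presheaves $A_s/A_{s^n}$, and
\[
 A_{s^n}(B)/A_{s^{n+1}}(B)\cong(\fm B/s\fm B)^g
\]
as groups, functorially in $B$. By induction each $A_s/A_{s^n}$ is a negligible sheaf with no higher cohomology on basic charts. The transition maps are surjective on these charts, so $A_s$ is the derived limit and is negligible. Since $\sqrt{tB}=\fm B=\bigcup_ss\fm B$, we have $\widehat{A}=\varinjlim_sA_s$. Lemma \ref{Lem:Colim} proves the claim.

\subsubsection{The generic fiber}
For a smooth commutative group scheme $H$ over $F$, let $H^\an$ be the sheaf on $S^\circ$ associated with the functor $B\mapsto H(B[1/t])$ on basic charts. As $B[1/t]$ is split, $H\mapsto H^\an$ preserves short exact sequences. The exact sequence $0\to\widehat{A}\to A_F^\an\to Q_A\to0$ now shows:
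\begin{equation}\label{Eq:Generic}
 A\text{ is negligible if and only if }A_F^\an\text{ is negligible.}
\end{equation}
It remains to prove that every $H^\an$ is negligible. For $\Ga$, $\Gm$ and constant groups, this follows from \eqref{Eq:Generic} and Proposition \ref{Prop:Const}. By Chevalley's theorem we are left with an abelian variety $H$.

Suppose first that $H$ extends to an abelian scheme $A$ over $V$. The valuative criterion on the components of $B$ gives $A(B[1/t])=A(B)$. So $Q_A(B)=A(\overline{B})$, which depends only on the special fiber $A_\kappa$. Choose a section $\kappa\to V$, by lifting a transcendence basis and using that $V$ is perfect and henselian. The abelian scheme $A_\kappa\otimes_\kappa V$ has the same sheaf $Q$ as $A$, and it is negligible by Proposition \ref{Prop:Const}. Hence $A$ and $H^\an$ are negligible.

In general we use Raynaud's uniformization \cite[\S1]{BL91}. It provides an extension $H'$ of an abelian variety with good reduction by a torus, and an \'etale surjective homomorphism of analytic groups $H'\to H$ whose kernel is a lattice $\Z^r$. For basic $B$, the perfectoid space $Y=\Spa(B[1/t],B)$ is strictly totally disconnected, that is, all its \'etale covers split (\cite[\S7]{Sch17}, \cite[\S1]{Gle}). In particular, open covers of $Y$ are refined by finite partitions into open and closed subsets. By reduction to affine targets, the morphisms from $Y$ to the analytification of an $F$-variety are its $B[1/t]$-points. We get an exact sequence $0\to(\Z^r)^\an\to H'^{\an}\to H^\an\to0$. Its first two terms are negligible, hence so is the third. This proves Theorem \ref{Thm:Van}. \qed

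\section{Proofs of Theorems \ref{Thm:Main} and \ref{Thm:Family}}\label{Sect:Proof}

\subsection{Proof of Theorem \ref{Thm:Family}}

By \eqref{Eq:Rel}, the extension of Proposition \ref{Prop:Div} has a class
\[
 c\in H^1(D_K,R\iota^!\alg{K}^\times)=\Gamma(D_K,R^1\iota^!\alg{K}^\times).
\]
Being a section of a sheaf, $c$ can be computed on basic charts $(B,\xi)$. There it is the class of the $\alg{K}^\times$-torsor $\xi\alg{K}^\times\subset\Mgp$, together with its trivialization by $1$ over $B[1/t]$ and over $\overline{B}$. An element $f\in\Xi(B)$ trivializes this torsor over $B$. The two trivializations differ by $(f,1)\in\alg{K}^\times(B[1/t])\times\alg{K}^\times(\overline{B})$. Hence $c=\pm\delta(\varphi)$, with a sign depending only on conventions.

So $\varphi^*$ is, up to sign, the connecting map
\[
 \Ext_R^n(\alg{K}^\times,A)\to\Ext_R^{n+1}(\Z[\alg{X}]/\Z[\partial\alg{X}],A)=H^n(D_K,Q_A).
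\]
It is an isomorphism by Theorem \ref{Thm:Van}. This proves Assertion \ref{Ass:FamAlb}.

Let $N$ be finite. By \cite[Corollary 6.17]{BM21}, the functor $T\mapsto R\Gamma_\et(\widehat{T}[1/\pi],N)$ satisfies descent on $D_K$, where $\widehat{T}$ is the $\pi$-adic completion. For $T$ in our basis, $T[1/\pi]$ is split, so the value is the group of locally constant $N$-valued functions on $\Spec T$, in degree zero. The functor therefore computes the cohomology of the constant sheaf $N=Q_N$. Taking $T=\Order_K$ gives Assertion \ref{Ass:FamEt}. \qed

\subsection{Proof of the Albanese property and of the part ``$\eta$ is an isomorphism''}\label{Sect:Field}

From now on $R=k$ is a field. Put $V=\Order_C^\flat$ and $\xi=\bpi-[\pi^\flat]$. The $\Order_K$-homomorphisms from $\Order_C$ to the target of any point of $\Order_K$ form a $G_K$-torsor. So $\Order_C$ covers the final object of $D_K$. Let $T_n$ be the ring of continuous functions $G_K^n\to\Order_C$. The usual map $\Order_C^{\otimes(n+1)}\to T_n$ is bijective on points. This map and its diagonal are then covers, so it is an isomorphism in the topos. Thus $T_\bullet$ represents the \v{C}ech nerve of $\Order_C$.

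Let $B_n$ be the ring of locally constant functions $G_K^n\to V$. It is split, and $\pi^\flat$ lies in its Jacobson radical. By Lemma \ref{Lem:Reg} and reduction modulo $\pi$, we have $\alg{O}_K(B_n)/\xi=T_n$. Proposition \ref{Prop:Disc} and Lemma \ref{Lem:Q} give
\[
 R\Gamma(T_n,Q_A)=A(B_n[1/\pi^\flat])/\widehat{A}(B_n).
\]
Since $A$ is finitary, restriction to the points of $G_K^n$ identifies this group with the locally constant functions $G_K^n\to A(C^\flat)/A(\maxid^\flat)$. Taking $n=1$, we see that the orbit maps are locally constant, so the module is discrete. The \v{C}ech complex is its complex of continuous cochains. Hence
\[
 H^n(D_K,Q_A)=H^n\bigl(K,A(C^\flat)/A(\maxid^\flat)\bigr),
\]
and Assertion \ref{Ass:Alb} of Theorem \ref{Thm:Main} follows from Theorem \ref{Thm:Family}.

For finite $N$ we obtain $\Ext_k^1(\alg{K}^\times,N)\isomto H^1(K,N)$. By Section \ref{Sect:AJ}, this is up to sign the map $\eta^\vee$ defined by \eqref{Eq:Isog}. The group $\pi_1^k(\alg{K}^\times)$ is by definition the Pontryagin dual of $\varinjlim_m\Ext_k^1(\alg{K}^\times,m^{-1}\Z/\Z)$. This proves Assertion \ref{Ass:Isom}.

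\subsection{Proof of the part ``$\eta^{-1}=\theta$''}\label{Sect:Inverse}

The valuation $\alg{K}^\times\to\Z$ sends $\varphi$ to $-1$. So $\eta^\vee$ maps the subgroup $\Ext_k^1(\Z,N)=H^1(k,N)$ onto the group of unramified characters. Dually, $\eta$ maps $I(K^\ab/K)$ onto $\pi_1^k(\alg{U}_K)$.

Let $L\subset C$ be a finite totally ramified abelian extension of $K$, with prime element $\pi_L$. Let $E$ be the quotient of $\alg{L}^\times$ by the subgroup generated by the $\sigma(u)/u$ for $u\in\alg{U}_L$ and $\sigma\in\Gal(L/K)$. By \cite[Appendice, 4.2]{DG70}, there is an exact sequence
\[
 0\to\Gal(L/K)\to E\overset{N_{L/K}}{\longrightarrow}\alg{K}^\times\to0,
\]
whose first map is $\sigma\mapsto\sigma(\bpi_L)/\bpi_L$. By the definition of $\theta$, the restriction of this isogeny to $\alg{U}_K$ is classified by the composite of $\theta$ and $I(K^\ab/K)\to\Gal(L/K)$. The extensions $L$ detect all elements of $I(K^\ab/K)$, because $G_K\to G_k$ has a section \cite[II, \S4.3, Exercises]{Ser02}. It is therefore enough to show that $\eta^\vee(E)$ is the projection $G_K\to\Gal(L/K)$.

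Put $\xi_L=\bpi_L-[\pi_L^\flat]$ and $g=\xi_L/\bpi_L$. The norm of $\xi_L$ is divisible by $\xi_L$ in $\alg{O}_L(V)$, so it is killed by $\ev$. Over $\overline{k}$ it becomes the prime element $N_{L/K}\bpi_L$, so it has degree one. It is thus $\xi$ times a unit. Hence $N_{L/K}g\in\Xi(V)$, and the class of $g$ is a lift of $\varphi$.

An element $\sigma\in G_K$ acts on $\alg{O}_L(V)=\alg{O}_K(V)\otimes_{\Order_K}\Order_L$ in two commuting ways. Write $[\sigma]$ for the action through $V$ and $\sigma$ for the action through $\Order_L$. We have $\ev\circ\sigma[\sigma]=\sigma\circ\ev$. So $\sigma[\sigma]$ preserves the set $\Xi(V)$ attached to $L$, which gives
\[
 [\sigma]g\equiv\sigma^{-1}g\pmod{\alg{U}_L(\maxid^\flat)}.
\]
As $\xi_L\in\alg{U}_L(C^\flat)$, the element $\sigma^{-1}(g)/g$ equals $\bpi_L/\sigma^{-1}(\bpi_L)$ in $E(C^\flat)$. This is the image of $\sigma|_L$. So $[\sigma]g/g=\sigma|_L$ in $E(C^\flat)/E(\maxid^\flat)$, and the proof of Theorem \ref{Thm:Main} is complete. \qed

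\section{The additive group and imperfect residue fields}\label{Sect:Ex}

For $A=\Ga$, the Albanese property determines the Galois invariants of $C^\flat/\maxid^\flat$. Compare Le Borgne's description of $H^1(K,\Order_{\overline{K}})$ in \cite{LB10}.

\begin{prop}
Let $K$ be as in Theorem \ref{Thm:Main}, of characteristic zero and with absolute ramification index $e$. Let $J$ be the set of integers $a$ prime to $p$ with $0<a<pe/(p-1)$. Then $(C^\flat/\maxid^\flat)^{G_K}$ has a $k$-basis consisting of $1$ and the elements $(\pi^\flat)^{-ap^m}$ for $a\in J$ and $m\in\Z$.
\end{prop}

\begin{proof}
Write $\alg{K}^\times=(-\bpi)^{\Z}\times\Gm\times\alg{U}_K^1$, where $\alg{U}_K^i=1+\bpi^i\alg{O}_K$. The components of $\varphi$ are $(-\bpi)^{-1}$, $\pi^\flat$ and $1-[1/\pi^\flat]\bpi$. Let $\mathrm{AH}(x)=\exp(-\sum_{m\ge0}x^{p^m}/p^m)$. By the theory of the Artin-Hasse exponential, the map
\[
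 \Ga^J\to\alg{U}_K^1/(\alg{U}_K^1)^p,\qquad(x_a)\mapsto\prod_{a\in J}\mathrm{AH}([x_a]\bpi^a)
\]
is a homomorphism. The $p$-th power map sends the $i$-th graded piece of $\alg{U}_K^1$ onto the piece of index $\min(pi,i+e)$, bijectively unless $i=e/(p-1)$ \cite[\S1]{Ser61}. So the displayed map is an isomorphism, and $\alg{U}_K^i\subset(\alg{U}_K^1)^p$ for $i\ge pe/(p-1)$. The identity $1-x=\prod_{p\nmid a}\mathrm{AH}(x^a)^{1/a}$ shows that $\varphi$ has coordinates $x_a=(\pi^\flat)^{-a}/a$. Now $\Hom(\Z,\Ga)=k$ and $\Hom(\Gm,\Ga)=0$, while $\Hom(\Ga,\Ga)$ has the integral powers of Frobenius as a $k$-basis. Assertion \ref{Ass:Alb} of Theorem \ref{Thm:Main} for $n=0$ gives the result.
\end{proof}

\begin{rema}
Assertion \ref{Ass:Alb} of Theorem \ref{Thm:Main} does not extend to arbitrary residue fields, whichever commutative affine group scheme $U$ over $k$ is put in place of $\alg{U}_K$. Let $K$ have characteristic zero and contain the $p$-th roots of unity, with $k$ separably closed and $[k:k^p]\ge p^2$. Then $H^3(K,\Z/p\Z)\ne0$: the symbol $\{b_1,b_2,\pi\}$ is nonzero if $b_1,b_2$ lift $p$-independent elements \cite{BK86}. On the other hand, perfect $k$-schemes are the same as perfect $\overline{k}$-schemes, and $\Ext^3_{\overline{k}}(U\times\Z,\Z/p\Z)=0$. Indeed, passage to the limit and d\'evissage reduce this to constant groups, $\Gm$ and $\Ga$. The first two cases are clear, and the last follows from the vanishing of $\Ext^n(\Ga,\Ga)$ for $n\ge2$ on the perfect site \cite{Bre81}.
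\end{rema}

\end{document}
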